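\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\tip}{\widehat{\mathcal E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vare}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Time averages of branching Brownian motion]
{Time averages of branching Brownian motion seen from its tip:
basin of attraction, concentration and Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arguin, Bovier and Kistler proved that time averages of the extremal process of
branching Brownian motion converge almost surely. We study these averages in the
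frame of the rightmost particle, for arbitrary initial configurations. The ergodic
theorem holds if and only if at most $e^{(\sqrt2+o(1))z}$ initial particles lie within
distance $z$ of the leader. An error $\vare$ at time $T$ has probability at most
$Ce^{-c\vare^2T}$, unless the front travels faster than the critical speed. We also
prove a central limit theorem for the error. The three results rest on a bound for the
distance to equilibrium that is uniform over all configurations.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $(x_v(t),v\in\Sigma(t))$ be the positions at time $t$ of the particles of a
branching Brownian motion (BBM), with natural filtration $(\F_t)$. The particles perform
independent standard Brownian motions. At rate one, each of them is replaced by
$k\geq1$ particles with probability $p_k$. We assume that $\sum_k kp_k=2$ and
$K\equiv\sum_kk(k-1)p_k<\infty$, and write $M(t)=\max_vx_v(t)$.

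Suppose first that the process starts from one particle at the origin. The distribution
function of $M(t)$ solves the F-KPP equation \cite{mckean}. Bramson
\cite{bramson78,bramson83} proved that $M(t)-m(t)$ converges in law, where
\[
m(t)=\sqrt2\,t-\tfrac{3}{2\sqrt2}\log t .
\]
Lalley and Sellke \cite{ls} identified the limit as a Gumbel law shifted by
$\frac1{\sqrt2}\log Z$, where $Z>0$ is the limit of the derivative martingale. The
extremal process $\mathcal E_t=\sum_v\delta_{x_v(t)-m(t)}$ also converges in law
\cite{abbs,abk_ext}. Its limit $\mathcal E_Z$ is obtained from a Poisson process with
intensity proportional to $Ze^{-\sqrt2x}\dd x$ by replacing each atom with an
independent cluster.

Lalley and Sellke conjectured that the limiting statistics of the front can be observed
along a single trajectory. Arguin, Bovier and Kistler established this for the maximum
\cite{abk_max} and then for the extremal process \cite{abk_erg}: almost surely, the time
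average of the law of $\mathcal E_t$ converges to the law of $\mathcal E_Z$ with $Z$
frozen. Flath \cite{flath} gave a shorter proof for the maximum and repaired a gap in
the path localization of \cite{abk_max}.

The value of $Z$ only translates $\mathcal E_Z$. We therefore follow Brunet and Derrida
\cite{bd} and consider the process \emph{seen from its tip},
\[
\tip_t=\sum_{v\in\Sigma(t)}\delta_{x_v(t)-M(t)} .
\]
This is a time-homogeneous Markov process. Started from one particle, it converges in
law for the vague topology. The limit $\pi$ is the law of $\mathcal E_Z$ seen from its
maximum, which does not depend on $Z$. We determine the initial states from which time
averages converge to $\pi$, how unlikely a given error is, and the law of the error.

A \emph{configuration} is a non-zero point measure $\eta=\sum_i\delta_{x_i}$ that is
bounded from above and satisfies $\sum_ie^{-\vare x_i^2}<\infty$ for all $\vare>0$.
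(Without the last condition there is no rightmost particle at large times.) Let
$\PP_\eta$ be the law of BBM started from $\eta$. By a first moment computation, the
state $\eta_t$ at time $t$ is almost surely a configuration. With $z_i=\max_jx_j-x_i$,
put
\begin{equation}\label{Gamma}
\Gamma_t(\eta)=\sum_i\exp\Big(-\sqrt2\,z_i-\frac{z_i^2}{10\,t}\Big)\in[1,\infty).
\end{equation}
For a single particle, $\Gamma_t=1$.

An \emph{observable of range $a$} is a measurable function $F$ of a point measure on
$(-\infty,0]$ such that $|F|\leq1$ and $F$ depends only on the restriction to $[-a,0]$.
No continuity is required. Examples are the Laplace functionals, and the indicator that
the $k$-th particle is more than $a$ behind the first. We write
\[
\langle F\rangle_T=\frac1T\int_0^TF(\tip_t)\dd t .
\]

\begin{thm}[Concentration]\label{thm:conc}
For every $a>0$ there are constants $C,c>0$, depending only on $a$ and $(p_k)$, such that
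for every observable $F$ of range $a$, every configuration $\eta$, and all $T\geq1$ and
$\vare>0$,
\begin{equation}\label{conc1}
\PP_\eta\Big(\big|\langle F\rangle_T-\pi(F)\big|>\vare,\
M(2T)-M(0)\leq(2\sqrt2+c\vare^2)T\Big)\leq Ce^{-c\vare^2T}.
\end{equation}
Moreover,
\begin{equation}\label{conc2}
\PP_\eta\Big(\big|\langle F\rangle_T-\pi(F)\big|>\vare\Big)
\leq C\,\Gamma_T(\eta)\,e^{-c\vare^2T}.
\end{equation}
\end{thm}

Thus the speed of the front selects its statistics. Whatever the initial state, a front
that travels at speed $\sqrt2$ obeys the same inequality as an average of independent
bounded variables.

\begin{thm}[Basin of attraction]\label{thm:basin}
For a configuration $\eta$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\limsup_{z\to\infty}z^{-1}\log\eta([-z,\infty))\leq\sqrt2$.
\item[(ii)] Under $\PP_\eta$, the law of $\tip_t$ converges weakly to $\pi$.
\item[(iii)] $\PP_\eta$-almost surely, $\frac1T\int_0^T\delta_{\tip_t}\dd t$ converges
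weakly to $\pi$.
\end{enumerate}
In that case $\langle F\rangle_T\to\pi(F)$ almost surely, for every observable $F$.
\end{thm}

\begin{thm}[Central limit theorem]\label{thm:clt}
For every observable $F$ there is $\sigma(F)\in[0,\infty)$ with the following property.
If $\log\Gamma_T(\eta)=o(T^{1/4})$, in particular if $\eta$ is finite, then under
$\PP_\eta$
\[
\sqrt T\,\big(\langle F\rangle_T-\pi(F)\big)\ \longrightarrow\
\mathcal N\big(0,\sigma(F)^2\big)\qquad\text{in law.}
\]
If $F$ takes different values at two finite configurations at which it is continuous,
then $\sigma(F)>0$.
\end{thm}

\begin{rem}
For a single initial particle the exponent $\vare^2T$ in \eqref{conc2} has the right
order at both ends of its range. For $\vare$ of order $T^{-1/2}$ this follows from
Theorem \ref{thm:clt}. For fixed $\vare$, note that with probability at least $e^{-T}$
the particle does not branch before time $T$. We do not identify a large deviation rate
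function.
\end{rem}

The ergodic theorems of \cite{abk_max,abk_erg,flath} concern one initial particle and do
not address the size of the error. Theorem \ref{thm:basin} is the counterpart, for the
particle system, of Bramson's characterization \cite{bramson83} of the initial data from
which the F-KPP equation converges to the critical wave. Chen, Garban and Shekhar
determined the fixed points of BBM with critical drift and their domain of attraction
\cite{cgs1,cgs2}; see also \cite{ccsz}. There the frame is deterministic and the
convergence is in law, so the initial state must also fix the position of the front.
Systems without branching were studied from their leading edge by Ruzmaikina and
Aizenman \cite{ra}.

\section{Outline of the Proof}

The main estimate bounds the distance to equilibrium in terms of
\[
\Delta_\ell(\eta)\equiv\min\{\log\Gamma_\ell(\eta),\ \ell\}.
\]

\begin{thm}\label{thm:mix}
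For all $a>0$ and $\gamma\in(0,1)$ there is $C$ such that, for every observable $F$ of
range $a$, every configuration $\eta$, and $2\leq\ell\leq t\leq2\ell$,
\[
\big|\E_\eta[F(\tip_t)]-\pi(F)\big|\leq
C\Big(\frac{1+\Delta_\ell(\eta)}{\ell}\Big)^{1-\gamma}.
\]
\end{thm}

To prove it, we view the law of the particles near a given level as the solution of an
F-KPP equation with values in a convolution algebra. Its space derivative and the density
of the process seen from the tip solve the same linearized equation. We show that these
two solutions become proportional. The factor of proportionality is $\pi$.

The linearized equation was used to study gaps in \cite{bd,bbgmrr}. The comparison with
the heat equation on a half-line comes from \cite{bramson83,hnrr}, and the rate
$t^{-1+\gamma}$ for scalar F-KPP solutions is due to Nolen, Roquejoffre and Ryzhik
\cite{nrr}.

To pass to time averages, fix $F$ and $T$. Let $Y_t=F(\tip_t)-\pi(F)$ for $t\leq T$ and
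$Y_t=0$ for $t>T$, and let $S_T=\int_0^TY_t\dd t$. For $\ell\in\{2,4,8,\dots\}$ and
$j\geq0$ put
\[
\xi_{\ell,j}=\int_{j\ell}^{(j+1)\ell}Y_t\dd t,\qquad
g_{\ell,j}=\E_\eta[\xi_{\ell,j+1}\mid\F_{j\ell}],\qquad G_\ell=\sum_{j\geq0}g_{\ell,j}.
\]
Then
\begin{align}
S_T&=\E_\eta[\xi_{\ell,0}]+\sum_{j\geq0}\zeta_{\ell,j}+G_\ell,\label{dec1}\\
G_\ell&=g_{\ell,0}+\sum_{i\geq0}D_{\ell,i}+G_{2\ell},\label{dec2}
\end{align}
where
\begin{align*}
\zeta_{\ell,j}&=\E_\eta[\xi_{\ell,j}+\xi_{\ell,j+1}\mid\F_{(j+1)\ell}]
-\E_\eta[\xi_{\ell,j}+\xi_{\ell,j+1}\mid\F_{j\ell}],\\
D_{\ell,i}&=g_{\ell,2i+1}+g_{\ell,2i+2}-g_{2\ell,i}.
\end{align*}
The $\zeta_{\ell,j}$ are martingale differences for $(\F_{j\ell})_j$, bounded by $8\ell$.
The $D_{\ell,i}$ are martingale differences for $(\F_{2i\ell})_i$. Decompositions of this
kind are classical for stationary sequences \cite{mw,pu}.

By Theorem \ref{thm:mix}, $g_{\ell,j}$ is much smaller than $\sqrt\ell$ unless
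$\Delta_\ell(\eta_{j\ell})$ is large. A large value of $\Delta_\ell$ forces the front to
gain a comparable distance on the line of slope $\sqrt2$. On the other hand, the front
loses only a distance of order $\log t$ in time $t$. Hence large values of $\Delta_\ell$
are rare unless the front is fast. This is shown in Section \ref{sec:speed}, and Sections
\ref{sec:conc} to \ref{sec:clt} deduce the three main theorems.

\section{Proofs}

\subsection{Coordinates and first estimates}

The constants $C,c>0$ may change from line to line. Unless stated otherwise they depend
only on $a$, $\gamma$ and $(p_k)$. We use the coordinates
\[
X_v(t)=\sqrt2\big(\sqrt2\,t-x_v(t)\big),\qquad X_*(t)=\min_vX_v(t),
\]
in which particles move with generator $\partial_x^2+2\partial_x$. After renaming $a$, an
observable depends on the \emph{window} $[X_*(t),X_*(t)+a]$, translated to $[0,a]$.

We always translate $\eta$ so that $X_*(0)=0$, and denote the initial positions by
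$y_i\geq0$. Then $\Gamma_\ell(\eta)=\sum_i\exp(-y_i-y_i^2/20\ell)$. The \emph{advance} of
the front is
\[
A(t)\equiv-X_*(t)=\sqrt2\big(M(t)-M(0)-\sqrt2\,t\big).
\]

Let $\PP_x$ refer to one initial particle at $X=x$, and let $u(t,x)=\PP_x(X_*(t)<0)$. If
$B$ is a Brownian motion with generator $\partial_x^2$, the many-to-one formula reads
$\E_x\sum_vf(X_v(t))=e^{-x}E_x[e^{B_t}f(B_t)]$. Stopping the particles at $0$ gives
\begin{equation}\label{gauss}
u(t,x)\leq\PP_x\Big(\min_{s\leq t}X_*(s)\leq0\Big)\leq e^{-x-x_+^2/4t}.
\end{equation}
In particular,
\begin{equation}\label{adv}
\PP_\eta(A(t)>z)\leq\Gamma_T(\eta)e^{-z}\qquad\text{for }t\leq2T,\ z\geq0 .
\end{equation}
The many-to-one formula also gives $u(t,x)\leq t^{-1/2}e^{-x}$. Combining this with
Theorem \ref{thm:bramson}(b) of the Appendix, and using \eqref{gauss} for $t\leq2$, we get
\begin{equation}\label{upper}
u(t,x)\leq C\big(|x|+\log(2+t)\big)^2e^{-x}(1+t)^{-3/2},\qquad t\geq0,\ x\in\R .
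\end{equation}
By Theorem \ref{thm:bramson}(c), for large $t$,
\begin{equation}\label{lower}
u(t,x)\geq c\min\{1,e^{-x}t^{-3/2}\},\qquad x\leq1 .
\end{equation}

\begin{lem}\label{lem:lag}
There is $\theta\in(0,1]$ such that $\E_\eta[e^{-2\theta A(t)}]\leq(2+t)^C$ for all $\eta$
and $t\geq0$.
\end{lem}

\begin{proof}
Keeping only the descendants of the leader, it suffices to show that
$\PP_0(X_*(t)>\frac32\log(1+t)+y)\leq Ce^{-cy}$. Let $s=y/20$. If $t\leq s$, follow one
line of descent and use a Gaussian tail bound.

Suppose $t>s$. The population dominates a Yule process of rate $1-p_1>0$. So, outside an
event of probability $Ce^{-cy}$, there are at least $y$ particles at time $s$. By a union
bound we may also assume that all of them are below $y/2$. By Theorem
\ref{thm:bramson}(a), each has a descendant below $y/2+\frac32\log(1+t)+C$ at time $t$
with probability at least $1/2$, independently of the others.
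\end{proof}

\subsection{An F-KPP equation for the law of the window}

Let $\A$ be the space of finite signed measures on the set of finite point measures on
$[0,a]$, with the total variation norm. Superposition of point measures induces a
convolution product. This makes $\A$ a commutative Banach algebra, whose unit $\one$ is
the Dirac mass at the empty measure.

Let $Q(t,x)\in\A$ be the law under $\PP_x$ of the particles in $[0,a]$ at time $t$,
restricted to the event $\{X_*(t)\geq0\}$. Put $U=\one-Q$. For $t>0$ we have
$\|Q\|=1-u$, and
\begin{equation}\label{Ustruct}
\big\|U(t,x)-u(t,x-a)\one\big\|=u(t,x-a)-u(t,x).
\end{equation}
In particular $\|U(t,x)\|\leq2u(t,x-a)$. Define $W(t,x)\in\A$ by
\[
\PP_x\big(X_*(t)\in\mathrm dz,\ \text{window at time }t\in\cdot\,\big)=W(t,x-z)\dd z .
\]
It is a positive measure of mass $w(t,x)\equiv-\partial_xu(t,x)$.

Let $\phi(s)=\sum_kp_ks^k$, and let $\rho_t(x,y)$ be the transition density of one
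particle. Decomposing at the first branching time,
\begin{align*}
Q(t,x)&=e^{-t}\!\int\!\rho_t(x,y)Q(0,y)\dd y
+\int_0^t\!\!\int e^{-s}\rho_s(x,y)\,\phi(Q(t-s,y))\dd y\dd s,\\
W(t,x)&=e^{-t}\rho_t(x,0)\,\delta_{\delta_0}
+\int_0^t\!\!\int e^{-s}\rho_s(x,y)\,\big(\phi'(Q)W\big)(t-s,y)\dd y\dd s .
\end{align*}
The second identity fixes the version of the density $W$. Since $\rho$ and
$\partial_x\rho$ are integrable in $(s,y)$ over bounded time intervals, $Q$, $W$ and
$Q_x\equiv\partial_xQ$ exist and are continuous in norm for $t>0$.

Thus $Q$ is a mild solution of $\partial_tQ=Q_{xx}+2Q_x+\phi(Q)-Q$. For $t\geq1$, both $W$
and $Q_x$ are mild solutions of
\begin{equation}\label{lin}
\partial_td=d_{xx}+2d_x+(\phi'(Q)-\one)\,d .
\end{equation}
In terms of $v=e^xd$ this is
\begin{equation}\label{linv}
\partial_tv=v_{xx}-Vv,\qquad V\equiv2\cdot\one-\phi'(Q),\qquad\|V\|\leq K\|U\| .
\end{equation}
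As $\A$ is commutative, the Feynman--Kac formula applies to both equations. Since
$\|\phi'(Q)\|\leq\phi'(1-u)\leq2$, the exponential weight for \eqref{lin} has norm at most
$\exp\int(\phi'(1-u)-1)$, and the weight for \eqref{linv} has norm at most $1$.

We have $\|\phi(Q)-Q\|\leq3\|U\|$. Apply Duhamel's formula to $U$ and to $u$ on
$[t-1,t]$, and differentiate the Gaussian kernel. With $N$ a standard normal variable,
this gives for $t\geq1$
\[
\|Q_x(t,x)\|+\|W(t,x)\|\leq C\sup_{0<s\leq1}
E\big[(1+|N|)\,u\big(t-s,\,x-a-\sqrt2|N|\big)\big].
\]
Inserting \eqref{upper} and \eqref{gauss}, we find that
$\Theta\equiv\|U\|+\|Q_x\|+\|W\|$ satisfies $\Theta(1,x)\leq Ce^{-2x}$ and
\begin{align}
\Theta(t,x)&\leq C\min\big\{1,(|x|+\log2t)^2e^{-x}t^{-3/2}\big\},&&t\geq1,\ x\in\R,
\label{ap1}\\
\Theta(t,x)&\leq Ce^{-x-x^2/5t},&&t\geq10,\ x\geq0 .\label{ap2}
\end{align}

We also need a lower bound on $w$. Taking total masses in the equation for $W$ gives
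\[
w(t,x)=\frac{e^{-x-x^2/4t}}{\sqrt{4\pi t}}\,
E\exp\Big(-\int_0^t\big[2-\phi'(1-u(r,b_r))\big]\dd r\Big),
\]
where $b$ is a bridge of $B$ from $0$ to $x$ of length $t$. The integrand lies between $0$
and $\min\{2,Ku(r,b_r)\}$. By \eqref{upper}, the integral is bounded by a constant on the
event that $b\geq0$ on $[1,t]$. Given $b_1=y>0$, this event has probability
$1-e^{-xy/(t-1)}$. Hence, for $t\geq2$ and $x\geq0$,
\begin{equation}\label{wbound}
c\min\{1,x/t\}\leq\frac{w(t,x)}{t^{-1/2}e^{-x-x^2/4t}}\leq1 .
\end{equation}
Integrating over $[x+1,x+2]$, we obtain in the same range
\begin{equation}\label{ulow}
u(t,x)\geq c\,t^{-3/2}e^{-x-x^2/3t}.
\end{equation}

\subsection{Comparison of the two linearized solutions}

\begin{lem}\label{lem:d}
There is $\kappa\in\A$ such that $d=W-\kappa Q_x$ satisfies, for every $\gamma\in(0,1)$
and all large $t$,
\begin{align}
\|d(t,x)\|&\leq C\big(t^{-1}+x^2t^{-2}\big)^{1-\gamma}\,w(t,x),&&1\leq x\leq t/4,
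\label{d1}\\
\|d(t,x)\|&\leq Ct^{-1+\gamma}\,u(t,x),&&-t/2\leq x\leq1 .\label{d2}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: the equation on a half-line.}
For the moment, let $d$ be any combination of $W$ and $Q_x$ with coefficients in $\A$, and
let $v=e^xd$. The density of the hitting time of $0$ by $B$, and the transition density
of $B$ killed at $0$, are
\[
h_t(x)=\frac{xe^{-x^2/4t}}{\sqrt{4\pi t^3}},\qquad
q_t(x,y)=y\,h_t(x)\,e^{-y^2/4t}\,\frac{\sinh(xy/2t)}{xy/2t}.
\]
By \eqref{linv}, for $x>0$,
\begin{equation}\label{dir}
\begin{split}
v(t,x)={}&\int_0^\infty q_{t-1}(x,y)v(1,y)\dd y+\int_1^th_{t-r}(x)v(r,0)\dd r\\
&-\int_1^t\!\!\int_0^\infty q_{t-r}(x,y)(Vv)(r,y)\dd y\dd r .
\end{split}
\end{equation}
For $y\geq0$ and $r\geq1$, the bounds on $\Theta$ give
\[
\|v(1,y)\|\leq Ce^{-y},\qquad\|(Vv)(r,y)\|\leq Ce^{-3y/4}r^{-3}\log^C(2r).
\]
They also give, with $\alpha=3/2$,
\begin{equation}\label{H}
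\|v(r,0)\|\leq Cr^{-\alpha}\log^C(2r).
\end{equation}
We may therefore define the $\A$-linear functional
\[
\Lambda(d)=\int_0^\infty y\,v(1,y)\dd y+\int_1^\infty v(r,0)\dd r
-\int_1^\infty\!\!\int_0^\infty y\,(Vv)(r,y)\dd y\dd r .
\]

We claim that if \eqref{H} holds for $\alpha=3/2$ or $\alpha=2$, then
\begin{equation}\label{exp1}
\sup_{x>0}\|v(t,x)-\Lambda(d)h_t(x)\|\leq Ct^{-\alpha}\log^Ct .
\end{equation}
Indeed, $h_t\leq C/t$ and $|\partial_th_t|\leq C/t^2$. Also $q_t$ is odd in $y$, with
$|\partial_y^3q_t|\leq C/t^2$. So for $r\leq t/2$,
\[
|h_{t-r}(x)-h_t(x)|\leq Crt^{-2},\qquad|q_{t-r}(x,y)-yh_t(x)|\leq C(yr+y^3)t^{-2}.
\]
These bounds handle the initial term and the times $r\leq t/2$. For $r>t/2$ we bound the
two expressions separately. In \eqref{dir} we use $\int h_s(x)\dd s\leq1$ and
$\int q_s(x,y)\dd y\leq1$. In $\Lambda(d)h_t(x)$ we use $h_t\leq C/t$. This proves
\eqref{exp1}.

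Next, we claim that if \eqref{H} holds for $\alpha=2$, then for $\sqrt t\leq x\leq t/4$
\begin{equation}\label{exp2}
\|v(t,x)-\Lambda(d)h_t(x)\|\leq C\delta^{2-2\gamma}h_t(x),\qquad\delta\equiv x/t .
\end{equation}
For $1\leq r\leq t/2$ and $z=xy/2(t-r)\leq\delta y$,
\[
\frac{q_{t-r}(x,y)}{y\,h_t(x)}=\Big(\frac t{t-r}\Big)^{3/2}
\exp\Big(-\frac{x^2r}{4t(t-r)}-\frac{y^2}{4(t-r)}\Big)\frac{\sinh z}{z}.
\]
Since $1/t\leq\delta^2\leq1/16$, this ratio differs from $1$ by at most
$Ce^{y/2}\min\{1,r\delta^2\}$. At $y=0$ it equals $h_{t-r}(x)/h_t(x)$. So the initial term
and the times $r\leq t/2$ contribute at most
\[
Ch_t(x)\int_1^\infty\min\{1,r\delta^2\}\,r^{-2}\log^C(2r)\dd r
\leq C\delta^{2-2\gamma}h_t(x).
\]
For $s=t-r\leq t/2$ we have $h_s(x)\leq Ch_t(x)$ and
\[
\int_0^\infty q_s(x,y)e^{-3y/4}\dd y\leq E_x\big[e^{-\delta B_s/2}\big]
\leq e^{-x^2/4t}\leq Ct\,h_t(x).
\]
So the times $r>t/2$ contribute at most $Ct^{-1}(\log^Ct)\,h_t(x)$, both in \eqref{dir} and
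in $\Lambda(d)h_t(x)$. This proves \eqref{exp2}.

\emph{Step 2: the choice of $\kappa$.}
Let $c_*$ be the total mass of $\Lambda(W)$. By \eqref{exp1} and \eqref{wbound} at
$x=\sqrt t$, we have $c_*>0$. Now $U(t,x)=\int_x^\infty Q_x(t,y)\dd y$ and
$u(t,x)=\int_x^\infty w(t,y)\dd y$. Integrating \eqref{exp1} with $\alpha=3/2$ and using
$|\partial_xh_t|\leq Ct^{-3/2}$, we get for $x=\sqrt t+O(1)$
\[
\frac{e^xU(t,x)}{h_t(x)}\to\Lambda(Q_x),\qquad\frac{e^xu(t,x)}{h_t(x)}\to c_* .
\]
By \eqref{Ustruct}, $\|\Lambda(Q_x)-c_*e^a\one\|=c_*(e^a-1)<c_*e^a$. Hence $\Lambda(Q_x)$ is
invertible in $\A$. We put $\kappa=\Lambda(W)\Lambda(Q_x)^{-1}$. From now on
$d=W-\kappa Q_x$, so that $\Lambda(d)=0$.

\emph{Step 3: bootstrap.}
Let $L=10\log t$. Apply the Feynman--Kac formula for \eqref{linv} up to time $t/2$, or
until $B$ hits $-L$. At $-L$ we have $\|v\|\leq Ct^{-10}$. Starting from $x$, the path
survives with probability at most $C(x+L)t^{-1/2}$. It survives and ends in $[-L,0]$ with
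probability at most $C(x+L)L^2t^{-3/2}$, and there $\|v\|\leq CL^2t^{-3/2}$ by \eqref{ap1}.
Therefore, for $x\geq1-L$,
\begin{equation}\label{boot}
\|v(t,x)\|\leq C(x+L)\Big(t^{-1/2}\sup_{y>0}\|v(t/2,y)\|+t^{-3}L^4\Big).
\end{equation}
Insert \eqref{exp1} with $\alpha=3/2$ and take $x=0$. This shows that \eqref{H} holds with
$\alpha=2$. Inserting \eqref{exp1} with $\alpha=2$ into \eqref{boot} then gives
\begin{equation}\label{boot2}
\|d(t,x)\|\leq C(x+L)\,e^{-x}\,t^{-5/2}\log^Ct,\qquad x\geq1-L .
\end{equation}
Together with \eqref{wbound}, this proves \eqref{d1} for $1\leq x\leq\sqrt t$. For
$\sqrt t\leq x\leq t/4$, \eqref{d1} follows from \eqref{exp2} and \eqref{wbound}.

\emph{Step 4: behind the front.}
Recall that $\phi'(0)=p_1<1$. By Theorem \ref{thm:bramson}(a) we can choose a constant
$b$ such that $\phi'(1-u(r,y))\leq1$ for $r\in[t/2,t]$ and
$y\leq x_0\equiv-\frac32\log t-b$. For $x_0\leq x\leq1$, \eqref{d2} follows from
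\eqref{boot2} and \eqref{lower}.

For $-t/2\leq x<x_0$, apply the Feynman--Kac formula for \eqref{lin} up to time $t/2$, or
until the path hits $x_0$. The weight has norm at most $1$. The path has drift $2$, so it
misses $x_0$ with probability at most $e^{-ct}$. By \eqref{boot2},
\[
\|d(t,x)\|\leq\sup_{t/2\leq r\leq t}\|d(r,x_0)\|+Ce^{-ct}\leq Ct^{-1}\log^Ct .
\]
Since $u(t,x)\geq c$ in this range, \eqref{d2} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}}

Write $\Delta=\Delta_\ell(\eta)$. We may assume that $\ell$ is large and that $\Delta/\ell$
is smaller than a suitable constant. Then $\Gamma_\ell(\eta)=e^\Delta$. Put
\[
\Pi(z)=\prod_jQ(t,y_j-z),\qquad\Pi_i(z)=\prod_{j\neq i}Q(t,y_j-z).
\]
By \eqref{ap2} these products converge and may be differentiated term by term. Decompose
according to the position $z$ of the leader at time $t$ and its ancestor $i$. The law of
the window is then
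\[
\mu=\int_\R\sum_iW(t,y_i-z)\,\Pi_i(z)\dd z .
\]

Let $z_0=-\Delta-\log\ell$ and $z_1=b\log\ell$. If the constant $b$ is large enough, Lemma
\ref{lem:lag} gives $\|\Pi(z_1)\|=\PP_\eta(X_*(t)\geq z_1)\leq1/\ell$. By \eqref{ap2}, both
$\|\Pi(z_0)-\one\|$ and $\PP_\eta(X_*(t)<z_0)$ are at most
$Ce^{z_0}\Gamma_\ell(\eta)=C/\ell$. Moreover,
\[
\int_{z_0}^{z_1}\sum_iQ_x(t,y_i-z)\,\Pi_i(z)\dd z=\Pi(z_0)-\Pi(z_1).
\]
Multiplying this identity by $\kappa$ and subtracting it from $\mu$, we obtain
\begin{equation}\label{mukappa}
\|\mu-\kappa\|\leq\frac C\ell+\int_{z_0}^{z_1}\sum_i\|d(t,y_i-z)\|\,\|\Pi_i(z)\|\dd z .
\end{equation}
Let $R=(40\ell(\Delta+z_1+\log\ell))^{1/2}$. By our assumptions, $5z_1\leq R\leq t/4$. We
split the sum according to the value of $x=y_i-z$.

If $x>R$, then $y_i^2\leq\frac32x^2$, and \eqref{ap2} gives
\[
\|d(t,x)\|\leq Ce^{z}\,e^{-y_i-y_i^2/20\ell}\,e^{-R^2/40\ell}.
\]
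These terms contribute at most $Ce^{z_1+\Delta-R^2/40\ell}=C/\ell$.

If $1\leq x\leq R$, we use \eqref{d1} and the identity
$\int\sum_iw(t,y_i-z)\|\Pi_i(z)\|\dd z=1$. These terms contribute at most
$C((\Delta+\log\ell)/\ell)^{1-\gamma}$.

If $x<1$, then $z\in(-1,z_1]$ and $x\geq-z_1$, so \eqref{d2} applies. The sum
$\sum_iu(t,y_i-z)\|\Pi_i(z)\|$ is the probability that exactly one family has a particle
below $z$, and so is at most $1$. These terms contribute at most
$C\ell^{-1+\gamma}\log\ell$.

Since $\gamma$ is arbitrary, the logarithms can be absorbed, and
$\|\mu-\kappa\|\leq C((1+\Delta)/\ell)^{1-\gamma}$. Finally, take for $\eta$ a single
particle. The law of the window then converges to $\kappa$, for every $a$. Hence $\kappa$
is the law of the window under $\pi$. \qed

\subsection{The speed of the front}\label{sec:speed}

\begin{lem}\label{lem:speed}
For all $\eta$, $\ell\geq2$, $0\leq s\leq2\ell$ and $x\geq0$,
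\begin{align}
\E_\eta\big[e^{-\theta A(16\ell)}\big]&\leq\ell^Ce^{-\theta\Delta_\ell(\eta)/4},
\label{push}\\
\PP_\eta\big(\Delta_\ell(\eta_s)>\Delta_{4\ell}(\eta)+x\big)&\leq\ell^Ce^{-\theta x/4}.
\label{prop}
\end{align}
\end{lem}

\begin{proof}
Let $z=\Delta_\ell(\eta)/4\leq\ell$. We have $(y+z)^2/48\ell\leq y^2/20\ell+z$. So by
\eqref{ulow},
\[
\sum_iu(16\ell,y_i+z)\geq c\,\ell^{-3/2}e^{-2z}\,\Gamma_\ell(\eta)\geq c\,\ell^{-3/2}e^{2z}.
\]
Hence $\PP_\eta(A(16\ell)\leq z)=\prod_i(1-u(16\ell,y_i+z))\leq C\ell^{3/2}e^{-2z}$. Split
the expectation in \eqref{push} according to this event. The Cauchy--Schwarz inequality
and Lemma \ref{lem:lag} then give \eqref{push}.

The event in \eqref{prop} is empty unless $x\leq\ell$ and
$\Delta_{4\ell}(\eta)=\log\Gamma_{4\ell}(\eta)$, which we now assume. Let $z=x/4$, and let
$\chi(y)=\exp(-y-y_+^2/20\ell)$, a decreasing function. On $\{X_*(s)\leq z\}$ we have
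$\Gamma_\ell(\eta_s)\leq\sum_v\chi(X_v(s)-z)$. For $y\geq0$ and $b\in\R$,
\[
(y+b-z)_+^2\geq y^2/3-z^2-b^2 .
\]
The many-to-one formula therefore gives
\[
\E_\eta\sum_v\chi(X_v(s)-z)\leq
e^{z+z^2/20\ell}\,E_0\big[e^{B_s^2/20\ell}\big]\,\Gamma_{3\ell}(\eta)
\leq Ce^{x/2}\,\Gamma_{4\ell}(\eta).
\]
Now \eqref{prop} follows from Markov's inequality, with Lemma \ref{lem:lag} to bound
$\PP_\eta(X_*(s)>z)$.
\end{proof}

We record the large values of $\Delta_\ell$ by
\[
\beta_\ell(t)=\begin{cases}\Delta_\ell(\eta_t)&\text{if }\Delta_\ell(\eta_t)>\ell^{1/5},\\
0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:sum}
Let $\ell\geq2$, and let $t_1<\dots<t_n$ be times in $[0,t-16\ell]$ at mutual distance at
least $16\ell$. Then for every $\eta$,
\[
\E_\eta\exp\Big(\frac\theta8\sum_j\beta_\ell(t_j)-\theta A(t)\Big)\leq\ell^Ce^{Ct/\ell^2}.
\]
\end{lem}

\begin{proof}
Let $J\subset\{1,\dots,n\}$. Cut $[0,t]$ into the intervals $[t_j,t_j+16\ell]$, $j\in J$,
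and at most $|J|+1$ gaps. Apply the Markov property, starting from the last piece. On the
intervals use \eqref{push}. On a gap of length $s$ use Lemma \ref{lem:lag}, together with
$(2+s)^C\leq\ell^{C'}e^{s/\ell^2}$. This gives
\[
\E_\eta\exp\Big(\frac\theta4\sum_{j\in J}\Delta_\ell(\eta_{t_j})-\theta A(t)\Big)
\leq\ell^{C(|J|+1)}e^{t/\ell^2}.
\]
Now $e^{\theta\beta_\ell(t_j)/8}\leq1+e^{\theta\Delta_\ell(\eta_{t_j})/4}e^{-\theta\ell^{1/5}/8}$.
Expanding the product over $j$, the expectation in the lemma is at most
\[
\ell^Ce^{t/\ell^2}\big(1+\ell^Ce^{-\theta\ell^{1/5}/8}\big)^n .
\]
Since $n\leq t/\ell$ and $\ell^Ce^{-\theta\ell^{1/5}/8}\leq C/\ell$, the lemma follows.
\end{proof}

We note two consequences. First, let $B_\ell=\sum_{0\leq j\leq2T/\ell}\beta_\ell(j\ell/2)$.
Split this sum into $32$ residue classes and apply H\"older's inequality. With
$c_1=\theta/256$ we get
\begin{equation}\label{Bexp}
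\E_\eta\exp\big(c_1B_\ell-\theta A(2T)\big)\leq\ell^Ce^{CT/\ell^2}\qquad\text{for }T\geq16\ell .
\end{equation}
Second, suppose that $\log\Gamma_t(\eta)=o(t)$. Then $\E_\eta[A(t)]\leq o(t)$ by
\eqref{adv}. Apply Jensen's inequality in Lemma \ref{lem:sum} to each residue class modulo
$16L$. For every integer $L\geq2$ we get
\begin{equation}\label{cesaro}
\limsup_{n\to\infty}\frac1n\sum_{j<n}\PP_\eta\big(\beta_L(j)>0\big)\leq\frac CL .
\end{equation}

\subsection{Proof of Theorem \ref{thm:conc}}\label{sec:conc}

From now on $\gamma=1/100$.

\begin{prop}\label{prop:mgf}
For every dyadic $\ell_0\geq2$ there is $\lambda_0=\lambda_0(\ell_0)>0$ such that, for
$0<\lambda\leq\lambda_0$, $T\geq\lambda^{-2}$ and every $\eta$,
\[
\E_\eta\exp\big(\pm\lambda G_{\ell_0}-\sqrt\lambda\,A(2T)\big)
\leq C\exp\big(C\ell_0^{-1/2}\lambda^2T\big).
\]
The constant $C$ does not depend on $\ell_0$.
\end{prop}

\begin{proof}
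Replacing $F$ by $-F$, it suffices to treat the plus sign. Let $\ell_1$ be the power of $2$
in $[\lambda^{-3/2},2\lambda^{-3/2})$. All sums over $\ell$ below run over powers of $2$
that are at least $\ell_0$. Iterating \eqref{dec2},
\begin{equation}\label{iter}
G_{\ell_0}=\sum_{\ell<\ell_1}\sum_iD_{\ell,i}+\sum_{\ell<\ell_1}g_{\ell,0}+G_{\ell_1}.
\end{equation}
By Theorem \ref{thm:mix} and the Markov property,
\begin{equation}\label{gbound}
|g_{\ell,j}|\leq C\ell^\gamma\big(1+\Delta_\ell(\eta_{j\ell})\big)
\leq C\ell^{1/4}+C\ell^\gamma\beta_\ell(j\ell).
\end{equation}

\emph{The martingale terms.}
Condition on $\F_{2i\ell}$, and write $\beta=\beta_{4\ell}(2i\ell)\leq4\ell$ and
$m=\ell^{1/5}+\beta$. By \eqref{gbound} and \eqref{prop},
\[
|D_{\ell,i}|\leq C\ell^\gamma(m+\Xi),
\]
where $\Xi\geq0$ has conditional tail at most $Ce^{-cx}$. Let $\nu>0$ be such that
$\nu\ell^\gamma$ is small. If $\nu\ell^\gamma m\leq1$, we use $e^x\leq1+x+x^2e^{|x|}$ and
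the fact that $D_{\ell,i}$ is centered. Otherwise we use the bound on $|D_{\ell,i}|$
directly. In both cases
\begin{align*}
\log\E_\eta\big[e^{\nu D_{\ell,i}}\mid\F_{2i\ell}\big]
&\leq C\min\{\nu\ell^\gamma m,\ (\nu\ell^\gamma m)^2\}\\
&\leq C\nu^2\ell^{1/2}+C_1\nu\ell^{2\gamma}\min\{1,\nu\ell\}\,\beta .
\end{align*}
Let $r_\ell=25(\ell/\ell_0)^{1/8}$, so that $\sum_\ell1/r_\ell\leq1/2$. We take
$\nu=\lambda r_\ell$, which is admissible for all $\ell<\ell_1$ when $\lambda$ is small. At
most $T/\ell$ of the $D_{\ell,i}$ are non-zero. Hence
\[
\mathcal U_\ell\equiv\nu\sum_iD_{\ell,i}-C_1\nu\ell^{2\gamma}\min\{1,\nu\ell\}B_{4\ell}
\]
satisfies
\begin{equation}\label{Uexp}
\E_\eta\big[e^{\mathcal U_\ell}\big]\leq\exp\big(C\lambda^2r_\ell^2\,\ell^{-1/2}\,T\big).
\end{equation}

\emph{The remaining terms.}
For $\ell\leq1/\lambda$ we use $|g_{\ell,0}|\leq2\ell$. For $\ell>1/\lambda$, and for
$G_{\ell_1}$, we use \eqref{gbound}. Since
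$\lambda T\ell_1^{-3/4}\leq\lambda^{17/8}T$, \eqref{iter} gives
\[
\lambda G_{\ell_0}\leq C+C\lambda^{17/8}T+\sum_{\ell<\ell_1}\frac{\mathcal U_\ell}{r_\ell}
+c_1\sum_{\ell\leq4\ell_1}s_\ell B_\ell ,
\]
where $s_\ell=C_2\lambda\ell^{2\gamma}\min\{1,\lambda\ell^{9/8}\}$ for a suitable constant
$C_2$.

We have $\sum_\ell s_\ell\leq C\lambda^{1-3\gamma}$. So for small $\lambda$ the number
$s_0=\sqrt\lambda/\theta-\sum_\ell s_\ell$ is positive, and
$\sum_\ell1/r_\ell+\sum_\ell s_\ell+s_0\leq1$. Apply H\"older's inequality with these
weights to the variables $e^{\mathcal U_\ell}$, $e^{c_1B_\ell-\theta A(2T)}$ and
$e^{-\theta A(2T)}$. By \eqref{Uexp}, \eqref{Bexp} and Lemma \ref{lem:lag}, the logarithm
of the expectation in the proposition is at most a constant times
\[
1+\lambda^{17/8}T+\lambda^2T\sum_\ell r_\ell\,\ell^{-1/2}
+\sum_\ell s_\ell\big(\log\ell+T\ell^{-2}\big)+\sqrt\lambda\,\log(2+2T).
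\]
Here $\sum_\ell r_\ell\ell^{-1/2}\leq C\ell_0^{-1/2}$, $\sum_\ell s_\ell\log\ell\leq C$ and
$\sum_\ell s_\ell\ell^{-2}\leq C\lambda^2\ell_0^{-1/2}$. Also
$\sqrt\lambda\log(2+2T)\leq C+\lambda^3T$. Taking $\lambda_0\leq\ell_0^{-4}$ completes the
proof.
\end{proof}

We now prove Theorem \ref{thm:conc}. We may assume that $\vare\leq2$. Let
$\lambda=c_0\vare$ with $c_0$ small. We may also assume that $T\geq\lambda^{-2}$, since
otherwise \eqref{conc1} holds for $C$ large.

Use \eqref{dec1} with $\ell=2$. The first term is at most $4\leq\vare T/3$ in absolute
value. By Azuma's inequality, the martingale exceeds $\vare T/3$ in absolute value with
probability at most $2e^{-c\vare^2T}$. By Proposition \ref{prop:mgf}, for $c_0$ small
enough,
\[
\PP_\eta\Big(|G_2|>\frac{\vare T}3,\ A(2T)\leq\frac{c_0\vare^2T}{12}\Big)
\leq C\exp\Big(-c_0\vare^2T\Big(\frac13-Cc_0-\frac1{12}\Big)\Big)\leq Ce^{-c\vare^2T}.
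\]
This proves \eqref{conc1}. Together with \eqref{adv} it implies \eqref{conc2}. \qed

\subsection{Proof of Theorem \ref{thm:basin}}

Let $N(y)=\#\{i:y_i\leq y\}$. Condition (i) says that $\limsup y^{-1}\log N(y)\leq1$.

Suppose that (i) holds. For each $\delta>0$ there is $C_\delta=C_\delta(\eta)$ such that,
for $T\geq1$,
\[
\Gamma_T(\eta)\leq C_\delta\sum_{n\geq0}e^{\delta n-n^2/20T}\leq C_\delta Te^{5\delta^2T}.
\]
So $\log\Gamma_T(\eta)=o(T)$, and (ii) follows from Theorem \ref{thm:mix}. By \eqref{conc2}
and the Borel--Cantelli lemma, $\langle F\rangle_T\to\pi(F)$ almost surely along the
integers, and hence along the reals. A countable family of Laplace functionals determines
weak convergence, so (iii) follows.

Suppose now that (i) fails. Then there are $\delta\in(0,1/4]$ and $b_n\to\infty$ with
$N(b_n)\geq e^{(1+3\delta)b_n}$. Let $T_n=b_n/\delta$ and $t\in[T_n,2T_n]$, and put
\[
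\Psi_t(z)=\sum_iu(t,y_i-z).
\]
This function is continuous and increasing, and tends to $0$ as $z\to-\infty$. By
\eqref{ulow},
\[
\Psi_t(-\delta b_n)\geq N(b_n)\,u\big(t,(1+\delta)b_n\big)\geq c\,t^{-3/2}e^{\delta b_n}.
\]
So for large $n$ there is $z_t\leq-\delta b_n\leq-\delta^2t/2$ with $\Psi_t(z_t)=1/8$.

Let $\delta'=\delta^2/4$, and let $a$ be a large integer. By \eqref{wbound}, whenever
$x-a\geq\delta't$ we have
\[
w(t,x-a)\geq c\,\delta'e^{(1+\delta'/2)a}\,w(t,x),
\]
where $c$ does not depend on $a$. Integrating in $x$, we get for large $n$
\[
\Psi_t(z_t+a)\geq c\,\delta'e^{(1+\delta'/2)a}.
\]
With probability at least $7/8$, $X_*(t)\geq z_t$. The number of families with a particle
below $z_t+a$ is a sum of independent Bernoulli variables with mean $\Psi_t(z_t+a)$.

Let $\mathcal O_a$ be the set of point measures with at least $e^{(1+\delta'/4)a}$
particles in the window of length $a$. This set is closed. By Chebyshev's inequality, for
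$a$ large and then $n$ large,
\begin{equation}\label{toomany}
\PP_\eta(\tip_t\in\mathcal O_a)\geq3/4\qquad\text{for all }t\in[T_n,2T_n].
\end{equation}

On the other hand, let $L=a^2$. If $\beta_L(j)=0$, then the window at time $j$ holds at
most $e^{a+1}\Gamma_L(\eta_j)\leq e^{a+1+a^{2/5}}$ particles. For $a$ large this excludes
$\mathcal O_a$. Apply \eqref{cesaro} and Theorem \ref{thm:mix} to a single initial
particle. This gives $\pi(\mathcal O_a)\leq C/a^2\leq1/8$.

By the portmanteau theorem, \eqref{toomany} contradicts (ii). It also shows that the
expected fraction of $[0,2T_n]$ spent in $\mathcal O_a$ is at least $3/8$. By the
portmanteau theorem and Fatou's lemma, this contradicts (iii). \qed

\subsection{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

\emph{The martingale term.}
Fix a dyadic $\ell$. We first show that, for every observable $H$,
\begin{equation}\label{lln}
\frac1n\sum_{j<n}H(\tip_{j\ell})\to\pi(H)\qquad\text{in }L^1(\PP_\eta).
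\end{equation}
Let $L$ be a large multiple of $\ell$. The variables
$H(\tip_{j\ell+L})-\E_\eta[H(\tip_{j\ell+L})\mid\F_{j\ell}]$ are bounded, and uncorrelated
at lags of at least $L/\ell$. So their averages tend to $0$ in $L^2$. By Theorem
\ref{thm:mix}, the conditional expectation is within $CL^{-1/2}$ of $\pi(H)$ unless
$\beta_L(j\ell)>0$. Now \eqref{lln} follows from \eqref{cesaro} by letting $L\to\infty$.

For $(j+2)\ell\leq T$ we have $\E_\eta[\zeta_{\ell,j}^2\mid\F_{j\ell}]=H(\tip_{j\ell})$,
where $H$ is a fixed function bounded by $64\ell^2$. This $H$ need not have finite range.
Let $H_b$ be its value after deleting the particles more than $b$ behind the leader.

Couple the process started from a configuration $\eta'=\sum_i\delta_{y_i}$ with the
process started from its truncation. The two windows agree on $[0,2\ell]$ unless one of
two events occurs. Either a fixed line of descent of the leader exceeds a level $z$, or a
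descendant of a deleted particle goes below $z+a$. By \eqref{gauss}, for $b>z+a$,
\[
|H-H_b|(\eta')\leq C\ell^2\Big(P_0\Big(\sup_{s\leq2\ell}(B_s+2s)>z\Big)
+\sum_{y_i>b}e^{z+a-y_i-(y_i-z-a)^2/8\ell}\Big).
\]
Let $b\to\infty$ and then $z\to\infty$. For every $L\geq\ell$, we see that $H_b\to H$
uniformly on $\{\Delta_L\leq L^{1/5}\}$. Combine this with \eqref{cesaro}, and with
\eqref{lln} applied to $H_b$. It follows that $\pi(H_b)$ has a limit $\ell\sigma_\ell^2$,
and that $n^{-1}\sum_{j<n}H(\tip_{j\ell})\to\ell\sigma_\ell^2$ in $L^1$. The number
$\sigma_\ell$ does not depend on $\eta$.

By the central limit theorem for martingales with bounded increments
\cite[Corollary 3.1]{hh}, $T^{-1/2}\sum_j\zeta_{\ell,j}$ converges in law to
$\mathcal N(0,\sigma_\ell^2)$.

\emph{The remainder.}
Apply Proposition \ref{prop:mgf} with $\ell_0=\ell$ and $\lambda=\ell^{1/4}T^{-1/2}$. By
\eqref{adv} and the assumption on $\eta$, we have
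$\PP_\eta(\sqrt\lambda\,A(2T)>1)\to0$. Hence
\[
\limsup_{T\to\infty}\PP_\eta\big(|G_\ell|>\ell^{-1/8}\sqrt T\big)\leq Ce^{-\ell^{1/8}}.
\]
In view of \eqref{dec1}, the laws $\mathcal N(0,\sigma_\ell^2)$ form a Cauchy sequence for
the Prokhorov metric. So $\sigma_\ell$ has a limit $\sigma(F)$, and $S_T/\sqrt T$ converges
in law to $\mathcal N(0,\sigma(F)^2)$.

\emph{Positivity of the variance.}
Start from one particle. By \eqref{conc2} the variables $S_n^2/n$ are uniformly
integrable, so $\sigma(F)^2=\lim\Var(S_n)/n$. Let $\mathcal G$ be generated by the tree,
the branching times, and the positions at integer times. Given $\mathcal G$, the variables
$I_j=\int_j^{j+1}F(\tip_t)\dd t$ are independent. Hence
\[
\Var(S_n)\geq\sum_{j<n}\E_0\big[\Var(I_j\mid\mathcal G)\big].
\]

Let $\eta'$ and $\eta''$ be the two finite configurations in the statement. By adding
particles far behind, we may assume that both have $k$ particles. Under $\pi$ there are
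infinitely many particles. So by Theorem \ref{thm:mix} and \eqref{cesaro} we can fix $b$
and $L$ with the following property. For a set of times $j$ of positive lower density,
with probability at least $1/4$, $\beta_L(j)=0$ and the $k$ leading particles at time $j$
lie within distance $b$ of the tip.

Given such a state, the following holds with probability bounded below. The $k$ particles
do not branch during $[j,j+1]$, and each of them ends within distance $1$ of where it
started. All other particles stay above $X_*(j)-L^{1/5}-1$ during $[j,j+1]$; here we use
\eqref{gauss}.

On this event, condition on $\mathcal G$ and on the paths of all other particles. The $k$
remaining paths are independent Brownian bridges. Fix a small $\vare>0$. With probability
bounded below, throughout $[j+\vare,j+1-\vare]$ they stay within $\vare$ of a translate of
$\eta'$ whose leader is more than $a+1$ ahead of all other particles. Then $I_j$ is close
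to $F(\eta')$. The same holds for $\eta''$. Since $F(\eta')\neq F(\eta'')$, the conditional
variance of $I_j$ is bounded below. Further conditioning can only decrease the expected
conditional variance, so $\Var(S_n)\geq cn$ for some $c>0$ and all large $n$. \qed

\appendix
\section{Bramson's estimates}

Apart from the identification of $\pi$, which uses \cite{abbs,abk_ext}, the following facts
are the only results on the front that we use without proof. Part (a) is from
\cite{bramson83}, and (b) is \cite[Proposition 3]{bramson78}. Part (c) follows from (a) and
\cite[Proposition 8.3]{bramson83}; see also \cite[Lemma 4]{abk_max}.

\begin{thm}[Bramson]\label{thm:bramson}
Consider BBM started from one particle at the origin. There are $C,c>0$ such that:
\begin{enumerate}
\item[(a)] $M(t)-m(t)$ converges in law to a finite random variable whose support is $\R$;
\item[(b)] $\PP(M(t)>m(t)+y)\leq C(1+y)^2e^{-\sqrt2y}$ for $t\geq2$ and $0\leq y\leq\sqrt t$;
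\item[(c)] $\PP(M(t)>m(t)+y)\geq ce^{-\sqrt2y}$ for all large $t$ and $0\leq y\leq2\log t$.
\end{enumerate}
\end{thm}

\end{document}
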